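\documentclass[preprint,amsmath,amssymb]{revtex4}
\DeclareMathOperator{\BR}{BR}
\begin{document}

\title{Heavy Neutral 3-3-1 Higgs Bosons Through a Virtual $Z'$ in $e^+e^-$ Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $e^+e^-\to H_2^0Z$ and $e^+e^-\to h^0H_1^0$ in 3-3-1 models with three Higgs triplets. For a heavy $Z'$ the two rates are equal and grow with energy, and no choice of the embedding parameter $\beta$ can switch them off. The heavy scalars decay mainly into top quarks, and we obtain the $t\bar t$ mass spectrum in closed form, with the resonance, the continuum and their interference. In the model with heavy leptons, a 1.6 TeV $H_2^0$ gives $5\sigma$ at CLIC for $Z'$ masses up to 10.8 TeV, or 14 TeV when the pseudoscalar $h^0$ is included. The earlier $5\sigma$ benchmark had $M_{Z'}=2.56$ TeV. Scalars of 2.3 TeV are reached for $M_{Z'}$ up to 8 TeV. These are tree-level projections at parton level.
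\end{abstract}

\maketitle

\section{INTRODUCTION}

The Higgs boson found in 2012 \cite{higgs} confirmed that a scalar field breaks the electroweak symmetry. It did not tell us how many scalars there are, and many extensions of the standard model (SM) predict more. Among them are the models based on $SU(3)_C\otimes SU(3)_L\otimes U(1)_N$ (3-3-1) \cite{PPF,PT}, whose anomalies cancel between families and so relate the number of families to the number of colors. In the version with heavy charged leptons \cite{PT} the $U(1)_N$ coupling becomes strong near 4 TeV \cite{Dias}, although this estimate depends on the spectrum \cite{Barela}.

Below the 3-3-1 scale three Higgs triplets can leave a second Higgs doublet \cite{eft}, whose neutral members are $H_2^0$ and $h^0$. Pair production stops at a mass of $\sqrt s/2$, so heavier states must be produced singly. Cieza Montalvo {\it et al.} \cite{CM14}, following Ref.~\cite{CT05}, proposed $e^+e^-\to Z'^*\to H_2^0Z$ for this purpose. At CLIC they found up to $5.2\sigma$ for $m_{H_2^0}=1.6$ TeV and $M_{Z'}=2.56$ TeV, and less than $2.7\sigma$ for masses of 2.1--2.3 TeV and $M_{Z'}=3.4$ TeV.

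The LHC has since excluded these $Z'$ masses. Cao and Zhang \cite{CZ} find $M_{Z'}>5$ TeV in this model, and the limits for the related minimal model are 6.4--7.3 TeV \cite{Suarez}. Later work on 3-3-1 models at CLIC treats charged Higgs pairs \cite{CM22} or the $Z'$ itself \cite{lepto}. The effect of a virtual $Z'$ on the production of the 125 GeV boson is known \cite{Das}. So is $e^+e^-\to ZH$ in two-doublet models, where the rate relies on a departure from alignment \cite{Hashemi}. We know of no study that establishes single production of the heavy 3-3-1 scalars for a $Z'$ beyond the LHC limits.

Here we show that the reach extends well past those limits, even with exact alignment. Sect.~\ref{s2} describes the model. In Sect.~\ref{s3} we derive the production rates, the decays and the $t\bar t$ spectrum. Sect.~\ref{s4} gives the event numbers and our conclusions. Everything is calculated analytically at tree level.

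\section{BASIC FACTS ABOUT THE MODEL}\label{s2}

The electric charge is $Q=T_3+Y$, with $Y=\beta T_8+N$. The leptons lie in triplets $(\nu,\ell,P)_L$, and the right-handed fermions are singlets. The heavy-lepton model has $\beta=-\sqrt3$. We put the third quark family in the triplet and the other two in antitriplets, and neglect quark mixing.

The scalar triplets $\eta,\rho,\chi$ acquire vacuum expectation values in their first, second and third components:
\begin{equation}
\varphi_a^0=(v_a+\xi_a+i\zeta_a)/\sqrt2,\qquad v^2=v_\eta^2+v_\rho^2\simeq(246\ {\rm GeV})^2,\qquad v_\chi\equiv w .
\end{equation}
For $\beta=\pm1/\sqrt3$ we assume, as usual, that a symmetry keeps the other neutral components from mixing with these. The $Z'$ masses of Ref.~\cite{CM14} correspond to $w\simeq\sqrt2\,v_\chi$ in the notation of that paper, so we compare results through $M_{Z'}$.

Before $Z$--$Z'$ mixing, a field couples to the $Z$ with strength $g_Zq$ and to the $Z'$ with strength $\hat gz$, where
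\begin{equation}
g_Z=\frac g{c_W},\quad q=T_3-s_W^2Q,\qquad
\hat g=\frac{g}{\sqrt{1-\beta^2t_W^2}},\quad z=T_8-\beta t_W^2Y .
\end{equation}
The labels $h=L,R$ refer to the electron and $tL,tR$ to the top. Then
\begin{equation}
z_L=z_\eta=\frac1{2\sqrt3}+\frac{\beta t_W^2}2,\quad z_R=\beta t_W^2,\quad z_\chi=-\frac1{\sqrt3},\quad
z_{tL}=\frac1{2\sqrt3}-\frac{\beta t_W^2}6,\quad z_{tR}=-\frac{2\beta t_W^2}3 .
\end{equation}
For $w\gg v$ one has $M^2\equiv M_{Z'}^2=\hat g^2w^2/3$.

The terms of the potential that determine the neutral masses are
\begin{equation}
V\supset\sum_a\left(\mu_a^2|\varphi_a|^2+\lambda_a|\varphi_a|^4\right)+\sum_{a<b}\lambda_{ab}|\varphi_a|^2|\varphi_b|^2+\tfrac12\left(f\epsilon^{ijk}\eta_i\rho_j\chi_k+{\rm H.c.}\right).
\end{equation}
The phase of $f$ can be absorbed, so the $\xi_a$ do not mix with the $\zeta_a$. With $F=-f/(2\sqrt2)>0$, the CP-even mass matrix is
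\begin{equation}
{\cal M}^2_{aa}=2\lambda_av_a^2+\frac{Fv_\eta v_\rho w}{v_a^2},\qquad
{\cal M}^2_{ab}=\lambda_{ab}v_av_b-Fv_c\quad(a,b,c\ \text{distinct}).
\end{equation}
Its eigenstates are $H_i^0=\sum_aR_{ia}\xi_a$. The only physical pseudoscalar is $h^0=\sum_an_a\zeta_a$, where $n$ is the unit vector with $n_a\propto1/v_a$. Its squared mass is $Fv_\eta v_\rho w\sum_av_a^{-2}$. These spectra agree with Ref.~\cite{CZ}.

Ref.~\cite{CM14} set $-f\simeq v_\chi$, which ties the mass of $H_2^0$ to that of the $Z'$. We leave $f$ free. A small $f$ is natural, since only this term of $V$ breaks the common rephasing of the three triplets. We work in the regime $v\ll m_{H_2^0}\ll m_{H_3^0}\sim w$. There, in the basis $(\eta,\rho,\chi)$,
\begin{equation}\label{states}
R_1\simeq\frac{(v_\eta,v_\rho,0)}v,\quad R_2\simeq\frac{(v_\rho,-v_\eta,0)}v,\quad n\simeq\frac{(v_\rho,v_\eta,0)}v,\quad
m_{H_2^0}^2\simeq m_{h^0}^2\simeq m^2\equiv\frac{Fwv^2}{v_\eta v_\rho}.
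\end{equation}
The state $H_1^0$ is the 125 GeV boson.

In the $(R_1,R_2)$ block the term $Fw$ enters only the 22 element. The other elements are of order $v^2$, also after $H_3^0$ is integrated out. The remaining $H_1^0$--$H_2^0$ mixing angle is therefore $\delta=\bar\lambda v^2/m^2$, with $\bar\lambda$ a combination of quartic couplings. For $v_\eta=v_\rho$ and a potential symmetric under $\eta\leftrightarrow\rho$, $H_2^0$ does not mix at all.

The top gets its mass from $\eta$. Define $\phi_1=(v+H_1^0+iG^0)/\sqrt2$ and $\phi_2=(H_2^0+ih^0)/\sqrt2$, where $G^0$ is the Goldstone boson of the $Z$. Then
\begin{equation}\label{yuk}
{\cal L}_t=-y\,\bar t_Lt_R(\phi_1+\kappa\phi_2)+{\rm H.c.},\qquad y=\sqrt2m_t/v,\quad\kappa=v_\rho/v_\eta .
\end{equation}

\section{CROSS SECTIONS}\label{s3}

\subsection{Production}

Let $B_a^\mu=\sum_Vb_{aV}V^\mu$ be the gauge field seen by $\varphi_a^0$, where $V$ runs over the two massive neutral eigenstates. The scalar kinetic terms contain
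\begin{equation}\label{kin}
\sum_a\left[\tfrac12(v_a+\xi_a)^2B_a^2+B_a^\mu(\zeta_a\partial_\mu\xi_a-\xi_a\partial_\mu\zeta_a)\right].
\end{equation}
Gauge invariance of $\epsilon^{ijk}\eta_i\rho_j\chi_k$ gives $\sum_aB_a=0$. The mass term shows that $u_a=v_ab_{aZ}/M_Z$ is a unit vector. With $g_V^h$ the coupling of $V$ to $e_h$, define
\begin{equation}
F_a^h=\sum_V\frac{b_{aV}g_V^h}{s-M_V^2},\qquad\text{so that}\qquad F_\eta^h+F_\rho^h+F_\chi^h=0 .
\end{equation}

The electron is taken massless, so its current $j^\mu$ is conserved. By Eq.~(\ref{kin}), the amplitudes for $H_i^0Z$ and $h^0H_i^0$ are $2M_ZC_i^h\,j\cdot\epsilon^*$ and $D_i^h\,j\cdot(p_{h^0}-p_{H_i^0})$, with
\begin{equation}
C_i^h=\sum_aR_{ia}u_aF_a^h,\qquad D_i^h=\sum_aR_{ia}n_aF_a^h .
\end{equation}
Let $\lambda=[1-(m_1+m_2)^2/s][1-(m_1-m_2)^2/s]$ for final masses $m_{1,2}$. The sum over $Z$ polarizations gives $s^2|C_i^h|^2(\lambda\sin^2\theta+8M_Z^2/s)$, and the second amplitude squares to $s^2|D_i^h|^2\lambda\sin^2\theta$. For unpolarized beams,
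\begin{equation}\label{exact}
\sigma(H_i^0Z)=\frac{s\lambda^{1/2}}{96\pi}\left(\lambda+\frac{12M_Z^2}s\right)\sum_h|C_i^h|^2,\qquad
\sigma(h^0H_i^0)=\frac{s\lambda^{3/2}}{96\pi}\sum_h|D_i^h|^2 .
\end{equation}
These formulas hold to all orders in $v/w$ and in the mixing angles. Since $R$ is orthogonal, $\sum_i|C_i^h|^2=\sum_au_a^2|F_a^h|^2$. This is a sum rule of the type found in Ref.~\cite{GHW}: scalar mixing can share the coupling among the states but cannot remove it.

For $w\gg v$ we have $u\simeq(v_\eta,-v_\rho,0)/v$. By Eq.~(\ref{states}), both $C_2^h$ and $D_1^h$ become $v_\eta v_\rho(F_\eta^h+F_\rho^h)/v^2=-v_\eta v_\rho F_\chi^h/v^2$. To this order only the $Z'$ couples to $\chi^0$, so
\begin{equation}\label{C}
C_2^h=D_1^h=C_h\equiv-\frac{v_\eta v_\rho}{v^2}\,\frac{\sqrt3\,z_h}{w^2(1-s/M^2)} .
\end{equation}
The relative corrections are of order $v^2/s$ and $v^2/w^2$. Misalignment adds a $Z$-exchange term $\pm\delta\,g_Z^2q_h/(2s)$. The equality of the two couplings is the off-shell form of the relations among $Z'$ partial widths that follow from the equivalence theorem (see, e.g., Ref.~\cite{review}).

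With $r_0=m^2/s$, each process then has the cross section
\begin{equation}\label{sigma}
\sigma=\frac{v_\eta^2v_\rho^2}{v^4}\,\frac{\Sigma\;s\,(1-r_0)^3}{96\pi w^4(1-s/M^2)^2},\qquad
\Sigma=3(z_L^2+z_R^2)=\frac15+\frac54\left(\sqrt3\beta t_W^2+\frac15\right)^2 .
\end{equation}
Below the pole the propagator only increases the rate. Hence, for every $\beta$ and every $s<M^2$,
\begin{equation}\label{floor}
\sigma\ \geq\ \frac{v_\eta^2v_\rho^2}{v^4}\,\frac{s\,(1-r_0)^3}{480\pi w^4}.
\end{equation}
As in the Fermi theory, the gauge coupling has dropped out.

\subsection{Decays}

Eq.~(\ref{kin}) has no vertex with one neutral gauge boson and two CP-even scalars. The decay $H_2^0\to ZH_1^0$, on which one of the two signatures of Ref.~\cite{CM14} rests, is thus absent at tree level.

We assume that the other new particles are too heavy to appear in the decay. Eq.~(\ref{yuk}) gives $\Gamma_{t\bar t}=3y^2\kappa^2m/(16\pi)$. The bosonic modes come from the term $\bar\lambda vH_2^0[\frac32(H_1^0)^2+\frac12(G^0)^2+G^+G^-]$, as in any two-doublet model near decoupling \cite{GH}. Their widths add up to $3\bar\lambda^2v^2/(8\pi m)$, so
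\begin{equation}
\frac{\Gamma(H_1^0H_1^0+ZZ+WW)}{\Gamma_{t\bar t}}=\frac{2\bar\lambda^2v^2}{y^2\kappa^2m^2}.
\end{equation}
This ratio is $0.05\bar\lambda^2$ for $m=1.6$ TeV and $y=\kappa=1$. The mode $h^0\to ZH_1^0$ is suppressed in the same way, and the lighter fermions are negligible for $\kappa\sim1$. Both heavy scalars therefore decay almost entirely into $t\bar t$.

\subsection{The $t\bar t$ mass spectrum}

Consider $e^-(p_1)e^+(p_2)\to t(p_3)\bar t(p_4)$ plus a $Z$ or $H_1^0$ of momentum $k$. Let $s'=(p_3+p_4)^2=rs$. Let $\theta$ be the angle between $\vec k$ and the electron. Let $\theta^*,\varphi$ be the angles of the top relative to $\vec k$ in the $t\bar t$ frame. We write $c,S$ for $\cos\theta,\sin\theta$, and likewise $c_*,S_*$.

We impose $|c|,|c_*|<c_0$. All invariants are then large, and we keep the leading power in $m_t$, $M_Z$ and $m_{H_1^0}$. The phase space and flux give
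\begin{equation}\label{ps}
\frac{d\sigma_h}{dr\,dc\,dc_*}=\frac{3(1-r)}{1024\pi^3}\,\langle|{\cal A}|^2\rangle_\varphi ,
\end{equation}
where the 3 counts colors. With $p^\pm=E\pm p_z$ along $\vec k$ and $\omega=(p_x+ip_y)/p^-$,
\begin{equation}\label{om}
k^+=\sqrt s(1-r),\quad p_1^-=\frac{\sqrt s}2(1-c),\quad
\omega_{1,2}=\frac{\pm S}{1\mp c},\quad\omega_{3,4}=\frac{\pm\sqrt rS_*e^{i\varphi}}{1\mp c_*}.
\end{equation}
Up to signs, the spinor products are $\langle ij\rangle=\sqrt{p_i^-p_j^-}(\omega_i-\omega_j)$ and $\langle ik\rangle=\sqrt{p_i^-k^+}$.

The $Z'$ also changes the continuum, so we keep it in the exchange between $e_h$ and $t_{h'}$. At squared momentum $Q^2$ the exchange is $G_{hh'}(Q^2)/Q^2$, with
\begin{equation}\label{G}
G_{hh'}(Q^2)=g^2T_3^eT_3^t+g^2t_W^2Y^eY^t-\frac{3z_hz_{th'}Q^2}{w^2(1-Q^2/M^2)} .
\end{equation}

{\it Transverse $Z$.} The amplitudes are those of massless bremsstrahlung \cite{Berends}. Emission from the electron carries $q_hG_{hh'}(s')$ and emission from the top carries $q_{th'}G_{hh'}(s)$. Each set is gauge invariant. Their sum is a common spinor factor times the eikonal current, which by Eq.~(\ref{om}) involves $\omega_1-\omega_2=2/S$ and $\omega_3-\omega_4=2\sqrt re^{i\varphi}/S_*$. Summing over the two $Z$ helicities,
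\begin{equation}\label{AT}
|{\cal A}_T|^2=\frac{2g_Z^2\,U}{sr(1-r)^2}\left|\frac{q_hG_{hh'}(s')}S-\frac{\sqrt r\,q_{th'}G_{hh'}(s)e^{i\varphi}}{S_*}\right|^2 .
\end{equation}
For $h=h'$,
\begin{equation}
U=\frac{64}{s^2}\left[(p_1\cdot p_4)^2+(p_2\cdot p_3)^2\right]=(A_++rA_-+D)^2+(A_-+rA_++D)^2,
\end{equation}
where $A_\pm=(1\pm c)(1\pm c_*)$ and $D=2\sqrt rSS_*\cos\varphi$. For $h\neq h'$ one exchanges $p_3$ and $p_4$ in $U$. Terms odd in $c$ or $c_*$ cancel inside the cuts. Dropping them,
\begin{equation}
\langle U\rangle=2(1+r^2)(1+c^2)(1+c_*^2)+8rS^2S_*^2,\qquad
\langle U\cos\varphi\rangle=4\tau\sqrt r(1+r)SS_* ,
\end{equation}
with $\tau=+1$ for $h=h'$ and $\tau=-1$ otherwise.

{\it Longitudinal $Z$, and $H_1^0$.} A longitudinal $Z$ may be replaced by $G^0$ \cite{ET}. Both $G^0$ and $H_1^0$ are components of $\phi_1$, so they have the same continuum. The top helicities differ from those in ${\cal A}_T$, so there is no interference with it.

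Abbreviate $G_{L,R}=G_{hL,hR}(s)$. Gauge invariance of the Yukawa coupling gives $\Delta_h\equiv G_L-G_R=sF_\eta^h$. First let the exchanged scalars be massless. The vector boson attaches to the top, the antitop or the scalar line. With all momenta outgoing, these three diagrams give for one helicity configuration
\begin{eqnarray}
{\cal A}_L&=&\frac{2y\langle1k\rangle}s\left[G_R\frac{[32]}{\langle4k\rangle}-G_L\frac{[42]}{\langle k3\rangle}+\Delta_h\frac{[k2]}{\langle34\rangle}\right]\nonumber\\
&=&\frac{2y\langle1k\rangle[12]}{s\langle34\rangle}\left[G_R\frac{\langle41\rangle}{\langle4k\rangle}-G_L\frac{\langle31\rangle}{\langle3k\rangle}\right].\label{AL}
\end{eqnarray}
The second line follows from momentum conservation. Inserting Eq.~(\ref{om}),
\begin{equation}\label{AL2}
|{\cal A}_L|^2=\frac{y^2}{sr}\left|\Delta_hS-\sqrt r\,e^{i\varphi}(1-c)\frac{G_R(1-c_*)+G_L(1+c_*)}{S_*}\right|^2 .
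\end{equation}
The configuration with reversed top helicities contributes equally inside the cuts. This factor of 2 cancels the factor $\frac12$ for a real final field.

Now restore the mass $m$. The scalar-line diagram alone contributes $(1-r)\Delta_hS$ inside the modulus in Eq.~(\ref{AL2}), because $[k2]/[12]=\pm\frac S2\sqrt{k^+/p_1^-}$. The sign is fixed by the limit $r\to0$, where only this diagram survives. Of its coefficient $\Delta_h$, the part $\kappa sC_h$ is due to $\phi_2$ exchange. That part is multiplied by $s'/(s'-m^2)=1+m^2/(s'-m^2)$. Inserting the width $\Gamma=\gamma m$ in the resonant denominator, we must replace $\Delta_h$ in Eq.~(\ref{AL2}) by
\begin{equation}\label{res}
\tilde\Delta_h=\Delta_h+(1-r)\,\kappa sC_h\,\frac{r_0}{r-r_0+i\gamma r_0}.
\end{equation}
The resonance is $H_2^0$ in the $Z$ channel and $h^0$ in the $H_1^0$ channel.

{\it Result.} Let $I_0,I_1,I_2,I_3$ be the integrals of $1$, $1+c^2$, $S^2$ and $(1+c^2)/S^2$ over $|c|<c_0$:
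\[
I_0=2c_0,\qquad I_{1,2}=2c_0\pm\tfrac23c_0^3,\qquad I_3=2\ln\frac{1+c_0}{1-c_0}-2c_0 .
\]
Put $P=2(1+r^2)I_1I_3+8rI_0I_2$ and $\sigma_0=3/(4096\pi^3s)$. For unpolarized beams, Eqs.~(\ref{ps})--(\ref{res}) give
\begin{equation}\label{spec}
\frac{d\sigma(t\bar tZ)}{dr}=\frac{\sigma_0}r\left[\frac{2g_Z^2\,T}{1-r}+(1-r)L\right],\qquad
\frac{d\sigma(t\bar tH_1^0)}{dr}=\frac{\sigma_0}r(1-r)L,
\end{equation}
where
\begin{eqnarray}
T&=&\sum_{hh'}\Big\{P\left[q_h^2G_{hh'}^2(s')+rq_{th'}^2G_{hh'}^2(s)\right]-8\tau r(1+r)I_0^2\,q_hq_{th'}G_{hh'}(s)G_{hh'}(s')\Big\},\nonumber\\
L&=&y^2\sum_h\Big\{I_0I_2|\tilde\Delta_h|^2+rI_1\left[I_3(G_L^2+G_R^2)+2I_0G_LG_R\right]\Big\}.\label{TL}
\end{eqnarray}
The SM processes have long been known with full mass dependence \cite{tth}. The compact form above includes the $Z'$ and the resonance, and makes their interference explicit. As a check, for $c_0\to1$ and $\gamma\to0$ the resonant term integrates to Eq.~(\ref{sigma}) times $\Gamma_{t\bar t}/\Gamma$.

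When the light boson decays into $b\bar b$, the process $t\bar tg^*\to t\bar tb\bar b$ is a further background. We obtain it from the $T$ term by setting $q_h=0$ and $g_Z^2q_{th'}^2\to\frac43g_s^2$, and multiplying by the collinear splitting probability. For $m_-<m_{b\bar b}<m_+$,
\begin{equation}\label{glue}
\frac{d\sigma_g}{dr}=\frac{\alpha_s}{6\pi}\ln\frac{m_+^2}{m_-^2}\;\frac{8g_s^2\,\sigma_0P}{3(1-r)}\sum_{hh'}G_{hh'}^2(s).
\end{equation}

\section{RESULTS AND CONCLUSIONS}\label{s4}

We use $\alpha=1/128$, $s_W^2=0.2315$, $\alpha_s=0.118$ and $y=1$. Unless stated otherwise $\beta=-\sqrt3$, so that $\Sigma=\Sigma_0=0.819$ and $M=1.21w$. We take $v_\eta=v_\rho$ and $\delta=0$. To leave room for other decays we set $\BR(t\bar t)=0.9$, which gives $\gamma=0.0663$. The $Z'$ width is neglected, so the region near its pole is left out.

\subsection{ILC - Events}

Take $\sqrt s=1.5$ TeV, $m=1.1$ TeV and $M=5$ TeV. Eqs.~(\ref{exact}) and (\ref{C}) give $\sigma(H_2^0Z)=0.27$ fb. This is about 140 events in 500 fb$^{-1}$, before branching ratios and cuts. The rate falls roughly as $M^{-4}$, and we make no discovery claim for this machine.

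\subsection{CLIC - Events}

At $\sqrt s=3$ TeV we have $\sigma_0=1.022$ fb. We choose $c_0=0.8$, so that $P=10.85(1+r^2)+16.11r$, and count events with $|r-r_0|<0.2r_0$. This window is about $\pm10\%$ in the $t\bar t$ mass. The breaking scale enters through
\begin{equation}
X=\frac{s}{w^2(1-s/M^2)}\ \geq\ \frac s{w^2}.
\end{equation}

{\it Signal.} We define the signal as the terms of Eq.~(\ref{spec}) that contain the resonant denominator. Write $x=r-r_0$. In the window, the weight $1/(x^2+\gamma^2r_0^2)$ has second moment $\mu r_0^2$, with
\[
\mu=\frac{0.2\gamma}{\arctan(0.2/\gamma)}-\gamma^2=0.00621 .
\]
The squared resonance multiplies $(1-r)^3/r$. This function is convex, so its average is at least its central value. The interference multiplies $x(1-r)^2/r$. The part of $(1-r)^2/r$ that is odd in $x$ equals $-x[(r_0^2-x^2)^{-1}-1]$, whose modulus is below $|x|(1.05-r_0^2)/r_0^2$. Each of the two processes therefore has
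\begin{equation}\label{sig}
\sigma_S\ \geq\ {\cal N}\left[(1-r_0)^3\sum_h(sC_h)^2-2\mu(1.05-r_0^2)\Big|\sum_h\Delta_hsC_h\Big|\right],
\end{equation}
where ${\cal N}=2\sigma_0I_0I_2\arctan(0.2/\gamma)/\gamma=77.6$ fb. Here $\sum_h(sC_h)^2=0.2048X^2$ and $\sum_h\Delta_hsC_h=0.0306X+0.0197X^2$. We write the bound as $a_2X^2-a_1X$.

{\it Background.} In the order $LL,LR,RL,RR$, Eq.~(\ref{G}) reads
\[
G(s)=-(0.1167,\,0.0426,\,0.0213,\,0.0852)+(-0.0313,\,-0.0290,\,0.588,\,0.544)\,X .
\]
In $G(s')$ the variable $X$ is replaced by some $X'$ with $0\leq X'\leq rX$. In units of $10^{-3}$, the terms linear in $X$ or $X'$ are
\begin{eqnarray*}
T:&&-P(5.6X'+4.3rX)-46r(1+r)(X+X'),\\
L:&&(11.9-940r)X,\qquad\qquad\textstyle\sum G^2(s):\ -108X .
\end{eqnarray*}
All are negative in our windows. Dropping them bounds the continuum from above:
\begin{eqnarray}
10^3\,T&\leq&P\left[1.525+1.896r+(34.5r^2+48.5r)X^2\right]+20.48r(1+r)(1.634+38.4rX^2),\nonumber\\
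10^3L&\leq&19.3+167.6r+(3.8+5488r)X^2,\qquad10^3\textstyle\sum G^2(s)\leq23.1+644X^2 .\label{bkg}
\end{eqnarray}
The resulting integrands are convex in $r$, so the trapezoid rule on the two window edges is again an upper bound. Table~\ref{t1} lists the results.

\begin{table}[h]
\caption{\label{t1}Lower bound on the signal and upper bounds on the backgrounds after cuts, in fb. The last column is for $75<m_{b\bar b}<145$ GeV.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$m$ (TeV)&$a_2$&$a_1$&$\sigma_{t\bar tZ}$&$\sigma_{t\bar tH}$&$\sigma_g$\\ \hline
1.6&5.81&0.0286&$0.0494+0.685X^2$&$0.0199+0.458X^2$&$0.0020+0.057X^2$\\
1.8&4.15&0.0272&$0.0618+0.910X^2$&$0.0212+0.518X^2$&$0.0032+0.090X^2$\\
2.1&2.09&0.0239&$0.0930+1.493X^2$&$0.0215+0.561X^2$&$0.0068+0.188X^2$\\
2.3&1.10&0.0208&$0.1354+2.349X^2$&$0.0202+0.544X^2$&$0.0121+0.336X^2$
\end{tabular}
\end{ruledtabular}
\end{table}

{\it Significance.} Channel I is $H_2^0Z$ with $Z\to e^+e^-,\mu^+\mu^-,b\bar b$. The total branching ratio is 0.219, and we require $75<m_{b\bar b}<105$ GeV. Channel II is $h^0H_1^0$ with $H_1^0\to b\bar b$. The branching ratio is 0.58, and we require $105<m_{b\bar b}<145$ GeV. All top decays are included. For luminosity ${\cal L}$ and efficiency $\varepsilon$, the event numbers are
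\begin{eqnarray}
{\rm I}:&&N_S=0.219\,\varepsilon{\cal L}\sigma_S,\quad N_B=\varepsilon{\cal L}(0.219\sigma_{t\bar tZ}+0.51\sigma_g),\nonumber\\
{\rm I+II}:&&N_S=0.799\,\varepsilon{\cal L}\sigma_S,\quad N_B=\varepsilon{\cal L}(0.219\sigma_{t\bar tZ}+0.58\sigma_{t\bar tH}+\sigma_g).
\end{eqnarray}

As in Ref.~\cite{CM14}, we take ${\cal L}=3000$ fb$^{-1}$ and $\varepsilon=1$, keep only irreducible backgrounds, and measure the significance by $N_S/\sqrt{N_S+N_B}$. With our bounds this quantity increases with $X$. If it equals 5 at $X=X_*$, every $w\leq\sqrt{s/X_*}$ with the $Z'$ above the collider energy is covered. For example, take $m=1.6$ TeV and $X=0.0676$. Channels I+II then give $N_S=59$ and $N_B=80$, which is $5.0\sigma$ at $w=11.5$ TeV. Table~\ref{t2} shows the other cases.

\begin{table}[h]
\caption{\label{t2}The $5\sigma$ reach at CLIC. Masses and $w$ are in TeV. We quote $w=\sqrt{s/X_*}$ and $M_{Z'}=1.21w$, with couplings taken at the $Z$ mass. The last column holds for all $|\beta|\leq\sqrt3$.}
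\begin{ruledtabular}
\begin{tabular}{c|ccc|ccc|ccc|c}
&\multicolumn{3}{c|}{I}&\multicolumn{3}{c|}{I+II}&\multicolumn{3}{c|}{I+II, $\varepsilon=0.1$}&I+II, any $\beta$\\
$m$&$X_*$&$w$&$M_{Z'}$&$X_*$&$w$&$M_{Z'}$&$X_*$&$w$&$M_{Z'}$&$X_*$\\ \hline
1.6&0.114&8.9&10.8&0.0676&11.5&14.0&0.157&7.6&9.2&0.079\\
1.8&0.143&7.9&9.6&0.0835&10.4&12.6&0.193&6.8&8.3&0.102\\
2.1&0.237&6.2&7.5&0.130&8.3&10.1&0.304&5.4&6.6&0.177\\
2.3&0.420&4.6&5.6&0.206&6.6&8.0&0.508&4.2&5.1&0.324
\end{tabular}
\end{ruledtabular}
\end{table}

The point $m=1.6$ TeV, $w=11.5$ TeV needs $|f|=0.31$ TeV. Its charged vector bosons have mass $gw/2=3.8$ TeV. At this scalar mass the reach thus covers nearly the whole range of $w$ in which they lie below the 4 TeV estimate of Ref.~\cite{Dias}.

{\it Other values of $\beta$.} Redefine $X=\sqrt{\Sigma/\Sigma_0}\;s/[w^2(1-s/M^2)]$, so that $\sum_h(sC_h)^2$ keeps its form. We have $\Delta_h=\Delta_h^{\rm SM}+2\sqrt3z_\eta\,sC_h$, with $|2\sqrt3z_\eta|\leq1.904$. The Cauchy--Schwarz inequality then gives
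\[
\Big|\sum_h\Delta_hsC_h\Big|\leq0.0443X+0.390X^2,
\]
which we use in Eq.~(\ref{sig}).

Write the background bound found above as $B_0+B_2X^2$. For any $|\beta|\leq\sqrt3$, the pure $Z'$ part of the background is at most $1.4B_2X^2$, for two reasons.
\begin{itemize}
\item In $T$ and $\sum G^2$ all pure $Z'$ terms are positive, and $|z_{tL}|$ and $|z_{tR}|$ are largest at $\beta=-\sqrt3$. Moving weight from $e_R$ to $e_L$ costs at most a factor $q_L^2/q_R^2=1.35$.
\item In $L$ the pure $Z'$ part is $X^2$ times a convex function of $\beta$. This function is proportional to $0.002+2.23r$ at $\beta=-\sqrt3$ and to $0.608+0.44r$ at $\beta=\sqrt3$. The ratio is below 1.4 in all our windows.
\end{itemize}
The amplitudes are linear in the $G_{hh'}$, so the triangle inequality gives $\sqrt{N_B}\leq\sqrt{B_0}+X\sqrt{1.4B_2}$. This yields the last column of Table~\ref{t2}. The corresponding mass reach is
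\[
M^2=s\left[1+\frac{\hat g^2\sqrt{\Sigma/\Sigma_0}}{3X_*}\right].
\]
For $m=1.6$ TeV it is at least 4.1 TeV for every $\beta$, since $\Sigma\geq1/5$ and $\hat g\geq g$. It is 4.2, 4.8 and 15.8 TeV for $\beta=-1/\sqrt3$, $1/\sqrt3$ and $\sqrt3$. For $\beta=\pm1/\sqrt3$ this is only comparable to the LHC limits \cite{CZ}.

{\it Limitations.} The inequalities above hold within the tree-level, leading-power calculation. Inside the cuts, the neglected mass ratios are at most about 6\% for $m=1.6$ TeV and 22\% for $m=2.3$ TeV. Loop corrections are not included, and they become important near the Landau pole. Unequal vacuum expectation values multiply the production rate by $4v_\eta^2v_\rho^2/v^4$, which is 0.94 for the values of Ref.~\cite{CM14}, and they also change the width. We quote published LHC limits and have not recast the data.

Initial state radiation, beamstrahlung, tagging and reducible backgrounds require a detector simulation, which we have not done. Their effect can be gauged from the following variations at $m=1.6$ TeV.
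\begin{itemize}
\item Keeping one event in ten leaves a combined reach of $M_{Z'}=9.2$ TeV (Table~\ref{t2}).
\item Multiplying the whole background by ten leaves 10.9 TeV.
\item Using only $H_2^0Z$ with $Z\to e^+e^-,\mu^+\mu^-$ gives 8.7 TeV.
\item A 20\% loss of signal lowers the combined reach by about 5\%. Misalignment changes the amplitude at that point by about $0.05\bar\lambda$.
\end{itemize}

To summarize, a virtual $Z'$ produces the heavy neutral 3-3-1 scalars singly, at a rate bounded below by Eq.~(\ref{floor}). With the luminosity and significance measure of Ref.~\cite{CM14}, the $5\sigma$ reach for a 1.6 TeV $H_2^0$ moves from $M_{Z'}=2.56$ TeV to 10.8 TeV, and to 14 TeV when $h^0$ is included. Masses of 2.1 and 2.3 TeV, for which that work found no observable signal, are reached for $M_{Z'}$ up to 10 and 8 TeV. The gain comes from treating $f$ as free, from the dominance of the $t\bar t$ mode and the use of all top decays, from the mass and angular cuts, and from the second production channel.

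\begin{thebibliography}{99}
\bibitem{higgs} ATLAS Collaboration, Phys. Lett. B {\bf 716}, 1 (2012); CMS Collaboration, {\it ibid.} {\bf 716}, 30 (2012).
\bibitem{PPF} F. Pisano and V. Pleitez, Phys. Rev. D {\bf 46}, 410 (1992); P. H. Frampton, Phys. Rev. Lett. {\bf 69}, 2889 (1992).
\bibitem{PT} V. Pleitez and M. D. Tonasse, Phys. Rev. D {\bf 48}, 2353 (1993).
\bibitem{Dias} A. G. Dias, Phys. Rev. D {\bf 71}, 015009 (2005); A. G. Dias, R. Mart\'{\i}nez and V. Pleitez, Eur. Phys. J. C {\bf 39}, 101 (2005).
\bibitem{Barela} M. W. Barela, arXiv:2305.05066.
\bibitem{eft} H. Okada, N. Okada, Y. Orikasa and K. Yagyu, arXiv:1604.01948; Z. Fan and K. Yagyu, arXiv:2201.11277; A. L. Cherchiglia and O. L. G. Peres, arXiv:2209.12063.
\bibitem{CM14} J. E. Cieza Montalvo, C. A. Morgan Cruz, R. J. Gil Ram\'{\i}rez, G. H. Ram\'{\i}rez Ulloa, A. I. Rivasplata Mendoza and M. D. Tonasse, arXiv:1408.5944.
\bibitem{CT05} J. E. Cieza Montalvo and M. D. Tonasse, Phys. Rev. D {\bf 71}, 095015 (2005).
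\bibitem{CZ} Q.-H. Cao and D.-M. Zhang, arXiv:1611.09337. Their sign convention for $\beta$ is opposite to ours.
\bibitem{Suarez} E. Suarez, Y. Giraldo, E. Rojas, R. H. Benavides and W. A. Ponce, arXiv:2307.15826.
\bibitem{CM22} J. E. Cieza Montalvo {\it et al.}, arXiv:2207.10735.
\bibitem{lepto} {\it Searching for a Leptophilic $Z'$ and a 3-3-1 symmetry at CLIC}, arXiv:2309.00681.
\bibitem{Das} A. Das and N. Okada, arXiv:2008.04023.
\bibitem{Hashemi} M. Hashemi, arXiv:2609.22876; arXiv:2611.02987.
\bibitem{GHW} J. F. Gunion, H. E. Haber and J. Wudka, Phys. Rev. D {\bf 43}, 904 (1991).
\bibitem{review} {\it The Anatomy of Electroweak Symmetry Breaking: The Higgs sector after the LHC}, arXiv:2612.19889.
\bibitem{GH} J. F. Gunion and H. E. Haber, Phys. Rev. D {\bf 67}, 075019 (2003).
\bibitem{Berends} F. A. Berends, R. Kleiss, P. De Causmaecker, R. Gastmans and T. T. Wu, Phys. Lett. B {\bf 103}, 124 (1981); Z. Xu, D.-H. Zhang and L. Chang, Nucl. Phys. B {\bf 291}, 392 (1987).
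\bibitem{ET} J. M. Cornwall, D. N. Levin and G. Tiktopoulos, Phys. Rev. D {\bf 10}, 1145 (1974); M. S. Chanowitz and M. K. Gaillard, Nucl. Phys. B {\bf 261}, 379 (1985).
\bibitem{tth} K. Hagiwara, H. Murayama and I. Watanabe, Nucl. Phys. B {\bf 367}, 257 (1991); A. Djouadi, J. Kalinowski and P. M. Zerwas, Z. Phys. C {\bf 54}, 255 (1992).
\end{thebibliography}

\end{document}
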